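# A short proof of $W^1_p$-solvability for SPDEs with growing lower-order coefficients, and the Kalman–Bucy filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Krylov's theorem on the unique solvability, in $W^1_p$ without weights, of divergence form SPDEs with VMO leading coefficients and growing lower-order coefficients. The a priori estimate follows from one application of the estimate for equations without lower-order terms and an exact change-of-variables identity. One assumption of the original theorem is removed. We also derive the accompanying theorem on Zakai's equation from a single change of measure.

## 1. Introduction

We study the equation
$$
du_t=\big[D_i(a^{ij}_tD_ju_t+\mathfrak b^i_tu_t+f^i_t)+b^i_tD_iu_t-(c_t+\lambda)u_t+f^0_t\big]dt
+(\sigma^{ik}_tD_iu_t+\nu^k_tu_t+g^k_t)\,dw^k_t \tag{1.1}
$$
in $\mathbb R^d$, where $\mathfrak b$, $b$ and $c\ge0$ may grow linearly in $x$. Krylov [9] proved that it is uniquely solvable in the unweighted spaces $W^1_p$, $p\ge2$, and applied this to the Kalman–Bucy filter. We know of no other proof of the solvability theorem.

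The method of [9], which goes back to [11] and [6], moves a cut-off function along the flow of the averaged drift. The estimate is reached in five stages:

1. lower-order coefficients independent of $x$;
2. a local estimate along one trajectory;
3. a global estimate on short time intervals, where the Jacobian of the flow is comparable to one;
4. a partition of unity in time;
5. an extension of the equation into the past, to accommodate the initial value.

For stages 2 and 3 the reader is sent to [7] and [8]. The existence proof uses the Krylov–Rozovskii theorem on continuous modifications, at the price of an extra assumption.

We keep the moving cut-off function but multiply it by the $p$th root of the Jacobian, the familiar factor that makes a change of variables an $L_p$-isometry. In the equation this costs only a bounded zeroth-order term. In return, the local norms add up *exactly* to the global norm at all times (Lemma 4.2), so time need not be cut into pieces. The initial value is subtracted in the moving frame, where the growing terms are absent. The five stages thus become one computation. In the existence proof the equation itself defines the required modification, and the extra assumption disappears.

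Three further devices are taken from [6]–[9]: averaging the coefficients, controlling their oscillation by Sobolev's inequality, and approximating by truncated coefficients. Also, our integration over a stopping level $r$ is a form of the exponential killing used in [9]. From the theory of SPDEs we quote only the Itô–Wentzell formula [10] and the theorem on bounded coefficients [5]. Both are inputs of [9] as well.

The second part of the article concerns filtering. Explicit filters for linear and conditionally linear systems with non-Gaussian initial law are known from [1], [12], [4] and [3]. Sobolev regularity of filtering densities under other hypotheses is studied in [2] and [13]. In [9] a random quadratic polynomial is used to transform Zakai's equation. We use it as the logarithm of a Girsanov density instead. This gives an explicit formula from which the filtering theorem of [9] can be read off, without a backward equation or any solvability theory.

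Sections 2 and 3 contain the notation and the main theorem. Sections 4 and 5 prove the estimate and the existence, respectively. The filtering theorem is stated in Section 6 and proved in Section 7. Results of [5], [9] and [10] are numbered as in the arXiv versions.

## 2. General setting

We work on a complete probability space with a complete filtration $\{\mathcal F_t\}$, independent $\mathcal F_t$-Wiener processes $w^k$, and a stopping time $\tau$. Repeated indices are summed. Measurable adapted functions are identified with their predictable versions. We write $B_R(x)$ for the open ball of radius $R$ about $x$, and $B_R=B_R(0)$.

Fix $p\ge2$ and put $p'=p/(p-1)$ and $L_p=L_p(\mathbb R^d)$. The spaces $\mathbb L_p(\tau)$ and $\mathbb W^1_p(\tau)$ consist of predictable processes with
$$
\|u\|^p_{\mathbb L_p(\tau)}=E\int_0^\tau\|u_t\|_{L_p}^p\,dt<\infty,\qquad
\|u\|^p_{\mathbb W^1_p(\tau)}=E\int_0^\tau\|u_t\|_{W^1_p}^p\,dt<\infty,
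$$
respectively. The same notation serves for $\ell_2$-valued functions.

**Definition 2.1.** We write $u_0\in\operatorname{tr}\mathcal W^1_p$ if $u_0\in L_p(\Omega,\mathcal F_0;L_p)$ and
$$\|u_0\|_{\rm tr}:=\|e^{t(\Delta-1)}u_0\|_{\mathbb W^1_p(\infty)}<\infty .$$

Integrating $\frac{d}{dt}\|e^{t(\Delta-1)}u_0\|_{L_p}^p$ over $(0,\infty)$, integrating by parts in $x$, and using Hölder's inequality gives
$$
E\|u_0\|_{L_p}^p\le N(p)\|u_0\|_{\rm tr}^p. \tag{2.1}
$$

Abbreviate the terms of (1.1) as
$$
F^i(u)=a^{ij}D_ju+\mathfrak b^iu+f^i,\quad F^0(u)=b^iD_iu-(c+\lambda)u+f^0,\quad G^k(u)=\sigma^{ik}D_iu+\nu^ku+g^k .
$$

**Definition 2.2.** A solution of (1.1) for $t\le\tau$ with initial value $u_0$ is a distribution-valued process $u\in\mathbb W^1_p(\tau)$ such that, for each $\phi\in C_0^\infty$, almost surely for all $t$,
$$
(u_{t\wedge\tau},\phi)=(u_0,\phi)+\int_0^{t\wedge\tau}\big[(F^0_s(u),\phi)-(F^i_s(u),D_i\phi)\big]ds+\int_0^{t\wedge\tau}(G^k_s(u),\phi)\,dw^k_s. \tag{2.2}
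$$

All stochastic differentials of distributions are understood in this sense.

We use the following case of the Itô–Wentzell formula [10, Theorem 1.1]. Let $du=(D_iF^i+F^0)dt+G^kdw^k$ for $t\le\tau$, where $|F^j|$ and $|G|_{\ell_2}^2$ are almost surely integrable over bounded subsets of $(0,\tau)\times\mathbb R^d$. Let $dX=\beta\,dt+\varsigma^kdw^k$ be an Itô process with nonrandom $X_0$, and write $\hat h_t(x)=h_t(x+X_t)$. Then
$$
d\hat u=\big[D_i\hat F^i+\hat F^0+\beta^iD_i\hat u+\tfrac12\varsigma^{ik}\varsigma^{jk}D_{ij}\hat u+\varsigma^{ik}D_i\hat G^k\big]dt+\big[\hat G^k+\varsigma^{ik}D_i\hat u\big]dw^k. \tag{2.3}
$$

## 3. Main result for SPDEs

Fix $\delta>0$, $K\ge0$ and $\rho_0,\rho_1\in(0,1]$. Fix also $q=q(d,p)\ge\max(d,p)$, with $q>d$ if $p=d$. The following conditions are required for all values of the arguments.

**Assumption 3.1.** The coefficients are real valued, jointly measurable and adapted, and
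$$
c\ge0,\qquad \big(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\big)\xi^i\xi^j\ge\delta|\xi|^2,\qquad |a^{ij}|\le\delta^{-1},\qquad|\nu|_{\ell_2}\le\delta^{-1}.
$$
The function $t\mapsto\int_{B_1(x)}(|\mathfrak b_t|+|b_t|+c_t)\,dy$ belongs to $L_{p',\rm loc}[0,\infty)$.

**Assumption 3.2.** We have $|\sigma^{i\cdot}_t(x)-\sigma^{i\cdot}_t(y)|_{\ell_2}\le\kappa(|x-y|)$, where $\kappa(0+)=0$.

**Assumption 3.3.** For $0<\rho\le\rho_0$,
$$
\rho^{-2d-2}\int_t^{t+\rho^2}\sup_x\int_{B_\rho(x)}\int_{B_\rho(x)}|a^{ij}_s(y)-a^{ij}_s(z)|\,dy\,dz\,ds\le\gamma_a .
$$

**Assumption 3.4.** We have
$$
\sum_{h=\mathfrak b,b,c}\ \int_{B_{\rho_1}(x)}\int_{B_{\rho_1}(x)}|h_t(y)-h_t(z)|^q\,dy\,dz\le KI_{q>d}+\rho_1^d\gamma_b .
$$

**Theorem 3.1.** *There are constants*
$$
\gamma_a(d,\delta,p),\ \gamma_b(d,\delta,p,\kappa,\rho_0)\in(0,1],\qquad N(d,\delta,p,\kappa,\rho_0),\qquad \lambda_0(d,\delta,p,\kappa,\rho_0,\rho_1,K)\ge1
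$$
*with the following property. Let Assumptions 3.1–3.4 hold, and let $\lambda\ge\lambda_0$, $f^j,g\in\mathbb L_p(\tau)$ and $u_0\in\operatorname{tr}\mathcal W^1_p$. Then:*

*(i) Every solution of (1.1) satisfies*
$$
\lambda^{1/2}\|u\|_{\mathbb L_p(\tau)}+\|Du\|_{\mathbb L_p(\tau)}\le N\Big(\sum_{i=1}^d\|f^i\|_{\mathbb L_p(\tau)}+\|g\|_{\mathbb L_p(\tau)}+\lambda^{-1/2}\|f^0\|_{\mathbb L_p(\tau)}+\lambda^{\frac12-\frac1p}\|u_0\|_{\rm tr}\Big). \tag{3.1}
$$

*(ii) A solution exists and is unique.*

These are Theorems 3.1 and 3.3 of [9]. The latter additionally requires the function of $t$ in Assumption 3.1 to lie in $L_{p/(p-2),\rm loc}$, which we do not need. For bounded $\tau$, multiplication by $e^{-\lambda_0t}$ gives the version with $\lambda=0$, which is [9, Theorem 3.2].

**Remark 3.1.** In [9] the estimate is printed without the factor $\lambda^{1/2-1/p}$. This makes no difference if $p=2$ or $u_0=0$, but otherwise the factor is necessary. Indeed, for $\tau=\infty$ and $u_t=e^{t(\Delta-\lambda)}u_0$ with nonrandom $u_0\in C_0^\infty$, we have
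$$\lambda\|u\|^p_{\mathbb L_p(\infty)}\to p^{-1}\|u_0\|_{L_p}^p\qquad(\lambda\to\infty).$$
So the power in (3.1) is sharp. The argument of [9] yields the larger factor $\lambda^{1/2}$.

Here is the result on bounded coefficients that we quote.

**Theorem 3.2** ([5, Theorem 2.2]). *There is $\gamma_a(d,\delta,p)\in(0,1]$ such that, under Assumptions 3.1–3.3, the following holds.*

*(a) If $\mathfrak b,b,c$ and $\tau$ are bounded, then (1.1) has a solution for all $\lambda\ge0$, $f^j,g\in\mathbb L_p(\tau)$ and $u_0\in\operatorname{tr}\mathcal W^1_p$.*

*(b) If $\mathfrak b,b,c,\nu$ and $u_0$ vanish and $\lambda\ge\lambda_*$, then every solution satisfies (3.1). Here $N$ and $\lambda_*$ depend only on $d,\delta,p,\kappa,\rho_0$.*

The hypotheses of [5] concern the oscillation of $a$ over balls moving along continuous curves, and the values of $\sigma$ at nearby points. They follow from Assumptions 3.3 and 3.2, after decreasing $\delta$.

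Since the supremum in Assumption 3.3 is inside the time integral, the conditions on $a$ and $\sigma$ are preserved by every continuous adapted shift $x\mapsto x+X_t$.

## 4. Proof of Theorem 3.1 (i)

Take $\gamma_a$ from Theorem 3.2, and let $\gamma_b\le1$ be arbitrary for now. Write $\rho=\rho_1$ and $B=B_\rho$, and assume $\lambda\ge\max(\lambda_*,\rho^{-2})$. By dilating a fixed function, choose $\zeta\in C_0^\infty(B)$ with $I_{B_{\rho/2}}\le\zeta\le1$ and $|D\zeta|\le4/\rho$.

For a function $\phi$ and a distribution $F$, set
$$
[\phi]=\lambda^{1/2}|\phi|+|D\phi|,\qquad \|F\|_*=\sup\{|(F,\phi)|:\phi\in C_0^\infty,\ \|[\phi]\|_{L_{p'}}\le1\}.
$$
Then $[\zeta\phi]\le5I_B[\phi]$.

We recall two standard facts, with constants $N=N(d,p)$. First, $F=D_iF^i+F^0$ with $F^i=-D_i(\lambda-\Delta)^{-1}F$ and $F^0=\lambda(\lambda-\Delta)^{-1}F$, and
$$
\sum_{i=1}^d\|F^i\|_{L_p}+\lambda^{-1/2}\|F^0\|_{L_p}\le N\|F\|_* . \tag{4.1}
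$$
For $\lambda=1$ this is the boundedness of $(1-\Delta)^{-1}:(W^1_{p'})^*\to W^1_p$. Dilation gives the general case.

Second, for $\alpha\in\{p,p'\}$,
$$
\|h\phi\|_{L_\alpha(B)}\le N\lambda^{(d/q-1)/2}\|h\|_{L_q(B)}\|[\phi]\|_{L_\alpha(B)}. \tag{4.2}
$$
This follows from Hölder's inequality with $1/s=1/\alpha-1/q$ and the Gagliardo–Nirenberg inequality
$$
\|\phi\|_{L_s(B)}\le N\|\phi\|_{L_\alpha(B)}^{1-d/q}\big(\|D\phi\|_{L_\alpha(B)}+\rho^{-1}\|\phi\|_{L_\alpha(B)}\big)^{d/q}.
$$
The latter applies because $q\ge\max(d,\alpha)$, and $q=d$ occurs only when $\alpha<d$.

For $h=\mathfrak b,b,c$ put
$$
\bar h_t(z)=\frac{\int\zeta(x)h_t(z+x)\,dx}{\int\zeta\,dx},\qquad A=(K\rho^{-d})^{1/q}I_{q>d}+\gamma_b^{1/q}.
$$

**Lemma 4.1.** *For $h=\mathfrak b,b,c$ and all $\omega,t,z$,*
$$
\|h_t(z+\cdot)-\bar h_t(z)\|_{L_q(B)}\le N(d)A,\qquad |D\bar h_t|+|D^2\bar h_t|\le M=M(d,p,\rho,K). \tag{4.3}
$$
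*Moreover, $h\in L_{p'}((0,T)\times B_R)$ for every $\omega$ and all finite $T,R$.*

*Proof.* The first bound follows from Jensen's inequality and Assumption 3.4. Derivatives of $\zeta$ have integral zero, so for $n\ge1$
$$
|D^n\bar h_t(z)|\le N\rho^{-d-n}\int_B|h_t(z+x)-\bar h_t(z)|\,dx .
$$
This gives the second bound. The last claim follows from the first bound, since $q\ge p'$ and $\bar h_\cdot(z)\in L_{p',\rm loc}$ by Assumption 3.1. ∎

In particular, for any $u\in\mathbb W^1_p(\tau)$ the functions $F^j(u)$ are almost surely integrable over bounded sets. Hence the integrals in (2.2) exist, and (2.3) applies to solutions.

Let $\beta=\bar{\mathfrak b}+\bar b$. By Lemma 4.1, the equation
$$
X^y_t=y-\int_0^t\beta_s(X^y_s)\,ds
$$
defines an adapted flow of $C^1$-diffeomorphisms of $\mathbb R^d$. By Liouville's formula its Jacobian is
$$J^y_t=\exp\Big(-\int_0^t\operatorname{div}\beta_s(X_s^y)\,ds\Big).$$
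For $y\in\mathbb R^d$ and $r\in(0,1)$ define
$$
e^y_t=\exp\Big(-p\int_0^t\bar c_s(X^y_s)\,ds\Big),\qquad \mu^y_t=(J^y_t/e^y_t)^{1/p},\qquad \tau^{y,r}=\tau\wedge\inf\{t:e^y_t\le r\}.
$$

**Lemma 4.2.** *For all $\omega$, $t$, $R>0$ and $\psi\in L_p$,*
$$
\int_{\mathbb R^d}\int_0^1I_{t<\tau^{y,r}}\,(\mu^y_t)^p\,\|\psi\|^p_{L_p(B_R(X^y_t))}\,dr\,dy=I_{t<\tau}\,|B_R|\,\|\psi\|_{L_p}^p . \tag{4.4}
$$

*Proof.* Since $\bar c\ge0$, the function $e^y_t$ is continuous and nonincreasing in $t$. Thus $t<\tau^{y,r}$ means that $t<\tau$ and $r<e^y_t$. Integration in $r$ therefore produces the factor $I_{t<\tau}e^y_t(\mu^y_t)^p=I_{t<\tau}J^y_t$. Now substitute $z=X^y_t$, $dz=J^y_t\,dy$, and use Fubini's theorem. ∎

**Proof of Theorem 3.1 (i).** By monotone convergence we may assume that $\tau$ is bounded.

*Step 1. The equation in the moving frame.* Fix $y$ and $r$, and omit the superscript $y$. Hats denote the shift by $X_t$, as in (2.3). Put
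$$h'_t=\hat h_t-\bar h_t(X_t)\quad(h=\mathfrak b,b,c),\qquad m_t=p^{-1}\operatorname{div}\beta_t(X_t).$$
Define
$$
v_t=e^{t(\Delta-\lambda)}u_0,\qquad H_t=\zeta\,v_t(\cdot+y),\qquad U_t=\mu_t\zeta\hat u_t-H_t .
$$
Then $U_0=0$. By (2.3), the shift cancels the drift $\beta_t(X_t)$. Since $\dot\mu_t=(\bar c_t(X_t)-m_t)\mu_t$, the factor $\mu$ cancels $\bar c_t(X_t)$. What remains is
$$
dU=\big[D_i(\hat a^{ij}D_jU)-\lambda U+\mu\mathcal R+\mathcal R_0\big]dt+\big[\hat\sigma^{ik}D_iU+\mu\mathcal S^k+\mathcal S_0^k\big]dw^k, \tag{4.5}
$$
where
$$
\begin{aligned}
\mathcal R&=\zeta\big\{D_i(\hat f^i+\mathfrak b'^i\hat u)+\hat f^0+b'^iD_i\hat u-(c'+m)\hat u\big\}-D_i(\hat a^{ij}\hat uD_j\zeta)-\hat a^{ij}D_i\zeta\,D_j\hat u,\\
\mathcal S^k&=\zeta(\hat g^k+\hat\nu^k\hat u)-\hat u\,\hat\sigma^{ik}D_i\zeta,\\
\mathcal R_0&=D_i(\hat a^{ij}D_jH)-\zeta\,\Delta v(\cdot+y),\qquad \mathcal S_0^k=\hat\sigma^{ik}D_iH .
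\end{aligned}
$$

*Step 2. The free terms.* Set
$$
\Phi=\sum_{i=1}^d|f^i|+|g|_{\ell_2}+\lambda^{-1/2}|f^0|,\qquad \varepsilon=A\lambda^{(d/q-1)/2}+\rho^{-1}\lambda^{-1/2}+M\lambda^{-1}.
$$
For $\phi\in C_0^\infty$, moving the outer derivatives onto $\zeta\phi$ and $\phi$ gives
$$
|(\mathcal R,\phi)|\le N\int_B\Big\{\hat\Phi+(|\mathfrak b'|+|c'|)|\hat u|+(\rho^{-1}\lambda^{-1/2}+M\lambda^{-1})[\hat u]\Big\}[\phi]\,dx+\int_B|b'|\,|\phi|\,[\hat u]\,dx .
$$
Use Hölder's inequality. Then apply (4.2) and (4.3), with $\alpha=p$ to $(|\mathfrak b'|+|c'|)\hat u$ and with $\alpha=p'$ to $|b'|\phi$. The terms $\mathcal S$, $\mathcal R_0$ and $\mathcal S_0$ have bounded coefficients and are estimated directly. With $N=N(d,\delta,p)$ we obtain
$$
\begin{aligned}
\|\mathcal R_t\|_*+\|\mathcal S_t\|_{L_p}&\le N\big\|\Phi_t+\varepsilon[u_t]\big\|_{L_p(B_\rho(X_t))},\\
\|\mathcal R_{0,t}\|_*+\|\mathcal S_{0,t}\|_{L_p}+\|[H_t]\|_{L_p}&\le N\|[v_t]\|_{L_p(B_\rho(y))}.
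\end{aligned} \tag{4.6}
$$

*Step 3. Integration.* For $t\le\tau^{y,r}$ we have $\mu_t^p\le r^{-1}e^{2dMt}$. Hence $U\in\mathbb W^1_p(\tau^{y,r})$. By (4.1) and (4.6), the free terms of (4.5) have the form required in Theorem 3.2 (b). Since $U+H=\mu\hat u$ on $B_{\rho/2}$, that theorem gives
$$
\begin{aligned}
E\int_0^{\tau^{y,r}}\mu_t^p\|[u_t]\|^p_{L_p(B_{\rho/2}(X_t))}\,dt
&\le NE\int_0^{\tau^{y,r}}\mu_t^p\big\|\Phi_t+\varepsilon[u_t]\big\|^p_{L_p(B_\rho(X_t))}\,dt\\
&\quad+NE\int_0^\infty\|[v_t]\|^p_{L_p(B_\rho(y))}\,dt .
\end{aligned}
$$
Integrate over $r\in(0,1)$ and $y\in\mathbb R^d$, use (4.4), and divide by $|B_{\rho/2}|=2^{-d}|B_\rho|$. The result is
$$
\|[u]\|_{\mathbb L_p(\tau)}\le N_1\big(\|\Phi\|_{\mathbb L_p(\tau)}+\varepsilon\|[u]\|_{\mathbb L_p(\tau)}+\|[v]\|_{\mathbb L_p(\infty)}\big),
$$
where $N_1=N_1(d,\delta,p,\kappa,\rho_0)$.

Choose $\gamma_b$ so that $N_1\gamma_b^{1/q}\le1/4$. We have
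$$\varepsilon\le\gamma_b^{1/q}+I_{q>d}(K\rho^{-d})^{1/q}\lambda^{(d/q-1)/2}+\rho^{-1}\lambda^{-1/2}+M\lambda^{-1}.$$
Hence there is $\lambda_0$, depending only on the stated parameters, such that $N_1\varepsilon\le1/2$ for $\lambda\ge\lambda_0$. The finite term containing $\varepsilon$ is then absorbed by the left side.

Finally, $\|Dv\|_{\mathbb L_p(\infty)}\le\|u_0\|_{\rm tr}$ because $\lambda\ge1$. Also $\|v_t\|_{L_p}\le e^{-\lambda t}\|u_0\|_{L_p}$. With (2.1) this gives
$$\|[v]\|_{\mathbb L_p(\infty)}\le N\lambda^{1/2-1/p}\|u_0\|_{\rm tr},$$
and (3.1) follows. ∎

## 5. Proof of Theorem 3.1 (ii)

Uniqueness follows from (i).

For existence, truncate each component of $\mathfrak b,b,c$ at the levels $\pm m$. Truncation is 1-Lipschitz, so the assumptions hold with the same constants. Theorem 3.2 (a) provides a solution $u^m$ of the truncated equation for $t\le\tau\wedge m$. Put $u^m_t=0$ for $t>m$. By (i), the sequence is bounded in $\mathbb W^1_p(\tau)$, so a subsequence converges weakly to some $u$.

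Fix $\phi\in C_0^\infty(B_R)$ and let
$$
\tau_n=\tau\wedge n\wedge\inf\Big\{t:\int_0^t\int_{B_R}(|\mathfrak b_s|+|b_s|+c_s)^{p'}dx\,ds\ge n\Big\}.
$$
By Lemma 4.1, $\tau_n\uparrow\tau$. For $v\in\mathbb W^1_p(\tau)$, let $\mathcal I_t(v)$ be the right side of (2.2) with $F^j(v)$ and $G(v)$ in the integrals and with $u_0$ unchanged. Define $\mathcal I^m_t(v)$ in the same way from the truncated coefficients.

By Hölder's inequality and Itô's isometry, $\mathcal I$ is a continuous affine map from $\mathbb W^1_p(\tau)$ to $\mathcal X_n=L_1(\{t\le\tau_n\},dP\,dt)$. It is therefore weakly continuous. By Hölder's inequality and dominated convergence,
$$\|\mathcal I^m(v)-\mathcal I(v)\|_{\mathcal X_n}\le\varepsilon_m\|v\|_{\mathbb W^1_p(\tau)},\qquad \varepsilon_m\to0.$$
For $m\ge n$ we have $(u^m,\phi)=\mathcal I^m(u^m)$ in $\mathcal X_n$. Passing to the weak limit and then letting $n\to\infty$, we get
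$$
(u_t,\phi)=\mathcal I_t(u)\quad\text{for almost all }(\omega,t)\text{ with }t\le\tau. \tag{5.1}
$$

To obtain the equation for all $t$, define
$$
\tilde u_t=u_0+D_i\int_0^{t\wedge\tau}F^i_s(u)\,ds+\int_0^{t\wedge\tau}F^0_s(u)\,ds+\int_0^{t\wedge\tau}G^k_s(u)\,dw^k_s .
$$
By Lemma 4.1, the Lebesgue integrals are almost surely continuous $L_{1,\rm loc}$-valued functions of $t$. The stochastic integral is a continuous martingale in the Hilbert space $L_2(\mathbb R^d,e^{-|x|}dx)$, into which $L_p$ is continuously embedded.

Thus $\tilde u$ is distribution-valued, and for each $\phi$ we have $(\tilde u_t,\phi)=\mathcal I_t(u)$ for all $t$ almost surely. Applying (5.1) to a countable dense set of test functions shows that $\tilde u=u$ almost everywhere. Hence $\mathcal I(\tilde u)=\mathcal I(u)$, and $\tilde u$ is a solution. ∎

## 6. Kalman–Bucy filter

From now on the letters $a,b,B,\sigma$ and the hat have new meanings. On $[0,T]$ let $z_t=(x_t,y_t)\in\mathbb R^d\times\mathbb R^{d_1-d}$ solve
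$$
dx_t=b(t,z_t)\,dt+\theta(t,y_t)\,dw_t,\qquad dy_t=B(t,z_t)\,dt+\Theta(t,y_t)\,dw_t .
$$
Let $\mathcal F^y_t$ be the completed filtration of $y$.

**Assumption 6.1.** The coefficients are Borel, and $b,B$ are affine in $x$. The functions $\theta,\Theta,D_xb,D_xB,b(t,0),B(t,0)$ are bounded. The functions $\theta,\Theta,D_xb,D_xB,b(t,0,y),B(t,0,y)$ are Lipschitz in $y$, uniformly in $t$. The diffusion matrix of $z$ is uniformly nondegenerate.

**Assumption 6.2.** Given $y_0$, the variable $x_0$ has a density $\pi_0$. There are a constant $\epsilon>0$ and an $\mathcal F^y_0$-measurable quadratic polynomial $Q_0$ such that
$$\epsilon I\le D^2Q_0\le\epsilon^{-1}I,\qquad v_0:=e^{Q_0}\pi_0\in\operatorname{tr}\mathcal W^1_p.$$

A subscript $t$ on a coefficient means that $y=y_t$ has been substituted. Put
$$
\Psi=(\Theta\Theta^*)^{-1/2},\quad a=\tfrac12\theta\theta^*,\quad\sigma=\theta\Theta^*\Psi,\quad\mathsf B=\Psi B,\quad\tilde y_t=\int_0^t\Psi_s\,dy_s .
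$$
Write $u\in\mathcal W^1_p(\tau)$ if $u\in\mathbb W^1_p(\tau)$, $E\|u_0\|_{L_p}^p<\infty$, and $du=(D_if^i+f^0)dt+g^kdw^k$ with some $f^j,g\in\mathbb L_p(\tau)$.

**Theorem 6.1.** *Under these assumptions there is an $\mathcal F^y_t$-adapted process $\bar\pi$ with $\bar\pi_0=\pi_0$ and the following properties.*

*(i) Almost surely, $\bar\pi_t$ is continuous on $[0,T]$ in $L_r$ for every $r\in[1,p]$.*

*(ii) There are increasing $\mathcal F^y_t$-stopping times $\tau_m\le T$ with $P(\tau_m=T)\to1$ and $\bar\pi\in\mathbb W^1_p(\tau_m)$.*

*(iii) Zakai's equation holds:*
$$
d\bar\pi_t=D_i(a^{ij}_tD_j\bar\pi_t-b^i_t\bar\pi_t)\,dt+(\mathsf B^k_t\bar\pi_t-\sigma^{ik}_tD_i\bar\pi_t)\,d\tilde y^k_t . \tag{6.1}
$$
*Moreover, $I_{\tau_m>0}\,\phi\bar\pi\in\mathcal W^1_p(\tau_m)$ for every $\phi\in C_0^\infty$.*

*(iv) Almost surely, $\bar\pi_t\ge0$ and $0<(\bar\pi_t,1)<\infty$ for all $t$. For each $t$ and each bounded or nonnegative Borel $f$,*
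$$
E[f(x_t)\mid\mathcal F^y_t]=(\bar\pi_t,f)/(\bar\pi_t,1)\quad\text{a.s.}
$$

This is Theorem 7.1 of [9]. The indicator in (iii) affects only the initial value. It can be omitted if $E\|\pi_0\|_{L_p}^p<\infty$, a condition implicit in the formulation of [9].

## 7. Proof of Theorem 6.1

*Step 1. A quadratic polynomial.* Put $\hat\theta=\theta-\sigma\Psi\Theta$. Then
$$\hat\theta\Theta^*=0,\qquad \hat a:=\tfrac12\hat\theta\hat\theta^*=a-\tfrac12\sigma\sigma^*.$$
The matrix $\hat a$ is uniformly nondegenerate, since $\hat\theta=(I,-\sigma\Psi)\binom{\theta}{\Theta}$. Set
$$
\xi_t=\int_0^t\sigma_s\,d\tilde y_s,\quad\chi_t=x_t-\xi_t,\quad h_t(x)=\mathsf B_t(x+\xi_t),\quad\ell_t(x)=(b_t-\sigma_t\mathsf B_t)(x+\xi_t).
$$
The functions $h,\ell$ are $\mathcal F^y_t$-adapted and affine in $x$, with bounded Jacobian matrices $h',\ell'$. We have
$$
d\chi_t=\ell_t(\chi_t)\,dt+\hat\theta_t\,dw_t,\qquad d\tilde y_t=h_t(\chi_t)\,dt+\Psi_t\Theta_t\,dw_t, \tag{7.1}
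$$
and these two processes have zero covariation.

We seek $Q_t(x)=\frac12x^*W_tx+V_t^*x+U_t$, starting from $Q_0$, such that
$$
dQ=-h^k\,d\tilde y^k+\big[\tfrac12|h|^2-\ell^iD_iQ-\hat a^{ij}(D_{ij}Q+D_iQ\,D_jQ)\big]dt. \tag{7.2}
$$
Comparing coefficients, and writing $C=\ell'+\hat aW$, we get
$$
\dot W=h'^*h'-C^*W-WC,\qquad dV=-h'^*d\tilde y+\big[h'^*h(0)-W\ell(0)-(\ell'^*+2W\hat a)V\big]dt .
$$
The process $U$ is then obtained by integration.

On the interval of existence of the symmetric solution $W$, let $\dot\Phi=C\Phi$ with $\Phi_0=I$. Then $\Phi^*W\Phi$ is nondecreasing, so $W>0$. Consequently $\frac d{dt}\operatorname{tr}W\le N(1+\operatorname{tr}W)$, and $W$ exists on $[0,T]$ and is bounded. Now $C$ and $\Phi$ are bounded, so $\Phi^*W\Phi\ge W_0$ bounds $W$ from below. The equation for $V$ is linear. Thus $Q$ exists, is $\mathcal F^y_t$-adapted, and $N^{-1}I\le W\le NI$ with a nonrandom $N$.

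*Step 2. The change of measure.* Let
$$\eta_t=\hat\theta_t^*DQ_t(\chi_t)-\Theta_t^*\Psi_th_t(\chi_t).$$
The two terms of $\eta$ are orthogonal. By (7.1), (7.2) and Itô's formula,
$$
Z_t:=e^{Q_t(\chi_t)-Q_0(x_0)}=\exp\Big(\int_0^t\eta^k_s\,dw^k_s-\frac12\int_0^t|\eta_s|^2ds\Big).
$$

We check that $EZ_T=1$ by the usual linear growth argument. The Itô process $Y=(z,\xi,V)$ has a bounded diffusion coefficient. Its drift and $\eta$ are bounded by $N(1+|Y|)$. Let $s_n=T\wedge\inf\{t:|Y_t|\ge n\}$ and $dP_n=Z_{s_n}dP$. Under the probability $P_n$, the stopped process $Y$ obeys bounds of the same form, uniformly in $n$. Doob's and Gronwall's inequalities give, for every $j$,
$$
P_n(s_n<T)\le P(|Y_0|>j)+N(1+j^2)n^{-2}.
$$
Hence $EZ_T\ge P_n(s_n=T)\to1$.

Under $dP^*=Z_T\,dP$, the process $w^*=w-\int\eta\,dt$ is a Wiener process. By (7.1),
$$
d\tilde y=\Psi\Theta\,dw^*,\qquad d\chi=\beta(\chi)\,dt+(2\hat a)^{1/2}d\check w,
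$$
where $\beta=\ell+2\hat aDQ$ and $d\check w=(2\hat a)^{-1/2}\hat\theta\,dw^*$. By Lévy's theorem, $(\tilde y,\check w)$ is an $\mathcal F_t$-Wiener process under $P^*$.

The equation $dy=\Psi^{-1}(t,y)\,d\tilde y$ has a Lipschitz coefficient, so $\mathcal F^y_t$ is generated by $y_0$ and $\tilde y_s$, $s\le t$. Also $P^*=P$ on $\mathcal F_0$. Therefore, under $P^*$ and conditionally on $\mathcal F^y_t$, the variable $x_0$ has density $\pi_0$, and $\check w$ is a Wiener process independent of $x_0$.

*Step 3. The formula.* The function $\beta_t$ is affine, with bounded Jacobian matrix $\beta'_t$. Let $\dot R=-R\beta'$ with $R_0=I$, and put
$$
A_t(x)=R_tx-\int_0^tR_s\beta_s(0)\,ds,\qquad S_t=2\int_0^tR_s\hat a_sR_s^*\,ds .
$$
Then
$$A_t(\chi_t)=x_0+\int_0^tR_s(2\hat a_s)^{1/2}d\check w_s.$$
Under $P^*$, given $\mathcal F^y_t$ and $x_0$, the integral has the centered Gaussian law $\Gamma_t$ with covariance $S_t$. Define the $\mathcal F^y_t$-adapted functions
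$$
v_t=\Gamma_t*v_0,\qquad \hat\pi_t(x)=\det R_t\;v_t(A_t(x)),\qquad \bar\pi_t(x)=(e^{-Q_t}\hat\pi_t)(x-\xi_t). \tag{7.3}
$$
For Borel $f\ge0$, Step 2 gives
$$
E^*[Z_t^{-1}f(x_t)\mid\mathcal F^y_t]=E^*\big[e^{Q_0(x_0)}e^{-Q_t(\chi_t)}f(\chi_t+\xi_t)\mid\mathcal F^y_t\big]=(\bar\pi_t,f).
$$
Bayes' rule now yields the formula in (iv). Since $v_0\ge0$ does not vanish identically, the same is true of $\bar\pi_t$ for every $t$.

*Step 4. Regularity and the equation.* Translations and invertible linear substitutions act continuously in $L_p$, so $v_t$ and $\hat\pi_t$ are continuous in $L_p$. We have $S_t\ge2\epsilon_1tI$ for some constant $\epsilon_1>0$. Hence
$$\|v_t\|_{W^1_p}\le\|e^{\epsilon_1t\Delta}v_0\|_{W^1_p},$$
and the right side is almost surely in $L_p(0,T)$ by Assumption 6.2.

Since $W\ge N^{-1}I$, the product of $e^{-Q_t}$ with any polynomial is continuous in $t$ in every $L_s$, $1\le s\le\infty$. Hölder's inequality gives (i), which completes (iv). It also shows that the $\mathcal F^y_t$-adapted process
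$$
M_t=|y_t|+\|\bar\pi_t\|_{L_p}+\frac{(\bar\pi_t,|x|^p)}{(\bar\pi_t,1)}+\int_0^t\|\bar\pi_s\|_{W^1_p}^p\,ds
$$
is finite and continuous. Thus (ii) holds with $\tau_m=T\wedge\inf\{t:M_t\ge m\}$.

For $t>0$ the function $\hat\pi_t$ is smooth in $x$, and differentiating (7.3) gives
$$\partial_t\hat\pi=D_i(\hat a^{ij}D_j\hat\pi-\beta^i\hat\pi).$$
By (7.2),
$$
de^{-Q}=e^{-Q}\big\{h^kd\tilde y^k+\big[\ell^iD_iQ+\hat a^{ij}(D_{ij}Q+D_iQ\,D_jQ)\big]dt\big\}.
$$
The ordinary product rule shows that $u=e^{-Q}\hat\pi$ satisfies
$$
du=D_i(\hat a^{ij}D_ju-\ell^iu)\,dt+h^ku\,d\tilde y^k
$$
for each $x$ on every interval $[t_0,T]$ with $t_0>0$. By the stochastic Fubini theorem this holds in the sense of distributions. The regularity just proved allows $t_0\downarrow0$.

Apply (2.3) under $P^*$ with $X=-\xi$. The additional drift is
$$\tfrac12\sigma^{ik}\sigma^{jk}D_{ij}\bar\pi-\sigma^{ik}D_i(\mathsf B^k\bar\pi).$$
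It turns $\hat a$ into $a$ and $b-\sigma\mathsf B$ into $b$. This proves (6.1) under $P^*$, and hence under the equivalent measure $P$.

Finally, write $d\tilde y=\mathsf B_t(x_t)dt+\Psi\Theta\,dw$ in (6.1). For $t<\tau_m$ the coefficients of (6.1) are bounded on the support of $\phi$, and $E[|x_t|^p\mid\mathcal F^y_t]\le m$ by (iv). Therefore
$$
E\int_0^{\tau_m}(1+|\mathsf B_t(x_t)|)^p\,\|\bar\pi_t\|^p_{W^1_p}\,dt<\infty .
$$
Also $\|\pi_0\|_{L_p}\le m$ on $\{\tau_m>0\}$. These bounds give the last assertion of (iii). ∎

**Remark 7.1.** Steps 1–3 do not use the inclusion $v_0\in\operatorname{tr}\mathcal W^1_p$. If $\pi_0=e^{-Q_0}$, then $v_t\equiv1$. Formula (7.3) then shows that the conditional law of $x_t$ is Gaussian, with mean $\xi_t-W_t^{-1}V_t$ and covariance $W_t^{-1}$. This is the classical Kalman–Bucy filter.
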